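\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\att}{\theta_{\mathrm{ATT}}}
\newcommand{\thm}{\theta^{\mathrm{M}}}
\newcommand{\thh}{\theta^{\mathrm{DIDM}}}
\newcommand{\thd}{\theta^{\mathrm{DID}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Matching $\le$ Hybrid $\le$ Difference in Differences with Many Lags:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{ps24} give sufficient conditions for the ordering Matching $\le$ Hybrid $\le$ Difference in Differences (DID) when one matches on a single lagged outcome. We characterize this ordering nonparametrically for any number of lags, and strengthen it to a complete chain: each added lag raises the matching estimand and lowers the hybrid estimand. Our condition on selection and our condition on dynamics are each necessary given the other. For stationary Gaussian outcomes with a fixed effect, the ordering is guaranteed exactly when the autocovariance is decreasing and affine, decreasing and convex, or merely decreasing, according to the notion of negative selection. In a nonparametric model with unobserved heterogeneity, we also obtain the ordering for every set of lags without assuming mean reversion. Matching and DID then bracket the true effect even if none of the three designs is valid.

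\medskip\noindent
{\bf Keywords:} bracketing, difference in differences, lagged outcomes, matching, negative selection.
\end{abstract}

\section{Introduction}

Program evaluations in the tradition of \citet{lalonde} use pre-treatment outcomes in three ways. Matching (M) conditions on them, difference in differences (DID) subtracts them, and the hybrid (DIDM) of \citet{hist} does both. \citet{ps24} document that the three estimates tend to come in the order M $\le$ DIDM $\le$ DID. They prove this \emph{double bracketing} for one lagged outcome, under negative selection and a mean-reversion condition, and they state an extension to vectors of matching variables.

Applied work often matches on several lags; \citet{acemoglu} use four. The existing theory does not reach this case. The vector extension is false as stated (Section~\ref{sec:existing}). It can be repaired, but it then still requires expected growth to decrease in every lag. This requirement fails in the textbook model with a fixed effect and AR(1) shocks (Section~\ref{sec:par}).

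Our main result, Theorem~\ref{thm:main}, settles the case of many lags. Let a subscript $k$ indicate matching on the earliest $k$ of $p$ lags. We show that
\begin{equation}\label{eq:chain}
\thm_0\le\thm_1\le\dots\le\thm_p\;\le\;\thh_p\le\dots\le\thh_1\le\thh_0=\thd .
\end{equation}
Selection must be negative at each date given the earlier ones, and each regression function must be monotone in its \emph{latest} lag only. For the comparison of the hybrid with DID, neither condition can be weakened while the other is kept. With $p=1$ we recover the theorem of \citet{ps24}, together with its converses.

Three further results explain where the ordering comes from. Theorem~\ref{thm:tri} identifies the stationary Gaussian autocovariances that guarantee it under each of three notions of negative selection. Theorem~\ref{thm:stat} replaces mean reversion by stationarity in a nonparametric model, covers every set of lags, and places the true effect between M and DID. Theorem~\ref{thm:sharp} narrows this bracket in the Gaussian case and gives the identified set.

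One might hope that restrictions on the population process, rather than on the comparison group, would be enough. Proposition~\ref{prop:pop} disproves this: the hybrid can then exceed DID by any amount.

\section{Relation to the Literature}

Bracketing between lagged-outcome and fixed-effect estimands appears in \citet[Section 5]{ap} and was made nonparametric by \citet{dl}. \citet{ps24} insert the hybrid. \citet{ps26} restate the one-lag ordering and use it to show that the hybrid is the minimax-regret choice among the three. Each step in the sufficiency part of our Theorem~\ref{thm:main} is the stochastic dominance argument of these papers, applied conditionally on earlier lags. Our additions are the sequential formulation, the full chain, the converses, and the primitive conditions.

\citet{chabe} and \citet{hm} study the bias from matching on past outcomes before differencing in linear latent variable models. \citet{gsw} and \citet{mtt} relate parallel trends to selection mechanisms, and the latter derive bounds from monotone selection on levels and trends. \citet{demetrescu} show that the bracket can fail when fixed effects and dynamics are both present. \citet{wx} study when it holds in a linear factor model with selection on the factor and on the last outcome. Our Theorem~\ref{thm:stat} is a nonparametric result of this kind, for arbitrary sets of lags and including the hybrid.

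Our tools from probability are classical. The facts on affiliation come from \citet{kr} and \citet{mw}. Lemma~\ref{lem:rearr} adapts the idea that dependence in a stationary monotone Markov chain decreases with the lag \citep{fhj}.

\section{The Setup and Definitions}

\subsection{The M, DID, and DIDM Estimands with Several Lags}

Outcomes are recorded at dates $-T,\dots,0,1$. Units with $W=1$ are treated after date $0$, and units with $W=0$ form the comparison group. The observed outcome $Y_t$ equals the untreated potential outcome $Y_t(0)$ unless $t=1$ and $W=1$. Write $P_w$ and $E_w$ for probability and expectation given $W=w$. Let
\[
D=Y_1-Y_0,\qquad H=(Y_{-T},\dots,Y_0)',\qquad \att=E_1[Y_1(1)-Y_1(0)].
\]
For a vector $X$ of pre-treatment variables, put $\Phi(X)=E_0[D\mid X]$ and
\[
\thm(X)=E_1\big[Y_1-E_0[Y_1\mid X]\big],\qquad
\thh(X)=E_1[D-\Phi(X)],\qquad
\thd=E_1D-E_0D .
\]
So that these are well defined, we maintain two conditions. The law of $X$ under $P_1$ is absolutely continuous with respect to its law under $P_0$, and the outcomes and regression functions that appear are integrable in both groups. Subtraction gives
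\begin{align}
\thh(X)-\thm(X)&=E_1\big[E_0[Y_0\mid X]-E_1[Y_0\mid X]\big],\label{eq:gap1}\\
\thd-\thh(X)&=E_1\Phi(X)-E_0\Phi(X).\label{eq:gap2}
\end{align}

For $X=(X_1,\dots,X_p)$, let $X^k=(X_1,\dots,X_k)$, with $X^0$ empty. Define
\[
m_k(X^k)=E_0[Y_1\mid X^k],\quad \Phi_k(X^k)=E_0[D\mid X^k],\quad \thm_k=\thm(X^k),\quad \thh_k=\thh(X^k).
\]
Then $\thm_0$ is the raw difference in means and $\thh_0=\thd$. We allow $X_p=Y_0$, in which case $\thm_p=\thh_p$.

Monotonicity is always weak, and for vectors it is coordinatewise. By \emph{Chebyshev's inequality} we mean that an increasing and a decreasing function of one real random variable have non-positive covariance.

\subsection{The Existing Conditions}\label{sec:existing}

\citet{ps24} assume that $E_0[Y_0\mid X]\ge E_1[Y_0\mid X]$, that $P_0(X\le x)\le P_1(X\le x)$ for all $x$, and that $\Phi$ is decreasing. They conclude that $\thm(X)\le\thh(X)\le\thd$, for a single lag in their Theorem~6.1 and for vectors in their Theorem~7.1.

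The vector statement fails. Let $X$ be uniform on $\{0,1\}^2$ under $P_0$. Under $P_1$, give mass $3/8$ to each of $(0,0)$ and $(1,1)$, and mass $1/8$ to each of the other two points. Let $Y_0=0$ and $Y_1(0)=-X_1X_2$. All three assumptions hold, yet \eqref{eq:gap2} equals $-3/8+1/4<0$.

The reason is the familiar gap between the orthant order and the usual stochastic order \citep{ms}. The statement becomes correct under \emph{multivariate dominance}, meaning that $E_0g(X)\ge E_1g(X)$ for all bounded increasing $g$.

\section{The Bracketing with Two Lags: A Parametric Approach}\label{sec:par}

Suppose that in the comparison group
\begin{equation}\label{eq:ar}
Y_t=\mu_t+U+e_t ,
\end{equation}
where $U\sim N(0,v)$ with $v>0$, and $e$ is an independent stationary Gaussian AR(1) process with unit variance and root $\rho\in(0,1)$. Take $X=(Y_{-2},Y_{-1})$. Up to additive constants, Appendix~\ref{app} gives
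\begin{equation}\label{eq:arphi}
\Phi_1(x_1)=-\frac{\rho^2(1-\rho)}{1+v}\,x_1,\qquad
\Phi_2(x_1,x_2)=\rho(1-\rho)\,\frac{v\,x_1-(1+\rho+v)\,x_2}{1+\rho+2v}.
\end{equation}

Thus $\Phi=\Phi_2$ is strictly \emph{increasing} in the earlier lag. Given last year's earnings, higher earnings the year before signal a higher fixed effect, and hence a temporary dip that will be reversed. The repaired vector theorem therefore does not apply. Its conclusion can also fail: lowering only the mean of $Y_{-2}$ among the treated respects multivariate dominance, but it makes \eqref{eq:gap2} negative.

On the other hand, $\Phi_1$ and $\Phi_2$ are both decreasing in their last argument. The next section shows that this is the property that matters.

\section{The Bracketing Chain in Nonparametric Frameworks}\label{sec:np}

Let $F_{k,w}(\cdot\mid X^{k-1})$ be the conditional distribution of $X_k$ given $X^{k-1}$ under $P_w$. Under $P_0$, let $X_k'$ be a conditionally independent copy of $X_k$ given $X^{k-1}$. We call $\phi(X^k)$ \emph{decreasing in its last argument} if the event
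\begin{equation}\label{eq:viol}
\big\{X_k'<X_k,\ \ \phi(X^{k-1},X_k')<\phi(X^{k-1},X_k)\big\}
\end{equation}
has probability zero, and \emph{increasing} in it if $-\phi$ is decreasing. This is ordinary monotonicity in $X_k$, up to null sets.

\begin{assumption}\label{a:main}
For $k=1,\dots,p$, the following hold.
\begin{enumerate}[(i)]
\item $E_0[Y_0\mid X]\ge E_1[Y_0\mid X]$, $P_1$-almost surely.
\item $F_{k,0}(x\mid X^{k-1})\le F_{k,1}(x\mid X^{k-1})$ for all $x$, $P_1$-almost surely.
\item $\Phi_k$ is decreasing in its last argument.
\item $m_k$ is increasing in its last argument.
\end{enumerate}
\end{assumption}

We call (ii) \emph{sequential dominance}. Among units with the same earlier record, the future participants do worse at the next date. Parts (iii) and (iv) say that a higher latest outcome raises the forecast of $Y_1$, but by no more than it raises the forecast of $Y_0$. All four parts concern observed variables only. For $p=1$, parts (i)--(iii) are the assumptions of \citet{ps24}.

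\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item Parts (i)--(iii) of Assumption~\ref{a:main} imply
\[
\thm_p\le\thh_p\le\thh_{p-1}\le\dots\le\thh_0=\thd .
\]
Parts (ii) and (iv) imply $\thm_0\le\dots\le\thm_p$. Together they give \eqref{eq:chain}.
\item Fix any $P_0$. If (iii) fails, then $\thh_p>\thd$ for some treated group that satisfies (i) and (ii). If (iv) fails, then $\thm_p<\thm_0$ for some such group. In both cases, the density ratio of the pre-treatment variables can be taken to be at most $2$.
\item Fix any laws of $(X,Y_0)$ in the two groups. If (ii) fails, then $\thh_p>\thd$ for some conditional law of $Y_1$ under $P_0$ that satisfies (iii).
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi_k$ stand for $\Phi_k$ or for $-m_k$. In either case, iterated expectations give $\phi_{k-1}(z)=\int\phi_k(z,x)\,dF_{k,0}(x\mid z)$. Hence
\begin{equation}\label{eq:step}
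E_1[\phi_k-\phi_{k-1}]
=E_1\Big[\int\phi_k(X^{k-1},x)\,d(F_{k,1}-F_{k,0})(x\mid X^{k-1})\Big].
\end{equation}
The left side equals $\thh_{k-1}-\thh_k$ in the first case and $\thm_k-\thm_{k-1}$ in the second.

(a) Part (i) and \eqref{eq:gap1} give $\thm_p\le\thh_p$. It remains to sign \eqref{eq:step} when $\phi_k$ is decreasing in its last argument. For $P_1$-almost every $z$, three things hold: the event \eqref{eq:viol} is null given $X^{k-1}=z$, the dominance in (ii) holds at $z$, and $F_{k,1}(\cdot\mid z)\ll F_{k,0}(\cdot\mid z)$.

Fix such a $z$ and a real $c$, and let $A=\{x:\phi_k(z,x)>c\}$. There is no point $\tau$ for which both $A\cap(\tau,\infty)$ and $A^c\cap(-\infty,\tau)$ have positive $F_{k,0}(\cdot\mid z)$-measure, since \eqref{eq:viol} would then have positive probability. So $A$ agrees, up to a null set, with a lower half-line, possibly empty or the whole line. Dominance gives $F_{k,1}(A\mid z)\ge F_{k,0}(A\mid z)$. Integrating over $c$ shows that the inner integral in \eqref{eq:step} is non-negative.

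(b) Suppose that the event \eqref{eq:viol} for $\phi_k$, call it $B$, has positive probability. Draw $(X^{k-1},X_k,X_k')$ as in its definition. Set $\widetilde X_k=X_k'$ on $B$ and $\widetilde X_k=X_k$ otherwise. Then draw the remaining pre-treatment variables from their $P_0$-conditional law given $X^k=(X^{k-1},\widetilde X_k)$. Take the result as the treated group.

Since $\widetilde X_k\le X_k$, part (ii) holds at step $k$. It holds with equality at every other step, and so does (i). The density ratio is at most $2$ because $\widetilde X_k\in\{X_k,X_k'\}$. All the increments \eqref{eq:step} vanish except the $k$th, which equals
\[
E\big[\{\phi_k(X^{k-1},X_k')-\phi_k(X^{k-1},X_k)\}\,1_B\big]<0 .
\]
Summing the increments proves both claims.

(c) By right-continuity, there are an index $k$ and a rational $x$ such that
\[
C=\{z:F_{k,1}(x\mid z)<F_{k,0}(x\mid z)\}
\]
satisfies $P_1(X^{k-1}\in C)>0$. In the comparison group, set
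\[
Y_1=Y_0+1_C(X^{k-1})\,\big(1\{X_k\le x\}-F_{k,0}(x\mid X^{k-1})\big).
\]
Then $\Phi_j=0$ for $j<k$. For $j\ge k$, $\Phi_j$ equals the second term, which is decreasing in $X_k$ and free of later coordinates. So (iii) holds. By \eqref{eq:gap2},
\[
\thd-\thh_p=E_1\big[1_C(X^{k-1})\,(F_{k,1}-F_{k,0})(x\mid X^{k-1})\big]<0. \qedhere
\]
\end{proof}

By \eqref{eq:gap1}, the remaining link $\thm_p\le\thh_p$ holds exactly when (i) holds on average. Parts (a) and (b) also show that the chain adds no cost. If the single inequality $\thh_p\le\thd$ holds for every treated group satisfying (i) and (ii), then so do all the intermediate inequalities between the hybrids.

\begin{remark}
The proof does not use the time labels, so it covers general covariates and the event-study designs of \citet[Section 7]{ps24}. Part (a) also holds with vector-valued blocks $X_k$, if (ii) is read as conditional multivariate dominance and monotonicity holds pointwise in the last block. Indeed, these conditions sign \eqref{eq:step} directly. The case of one block is the repaired vector theorem.
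\end{remark}

\section{Primitive Conditions for the Assumptions}\label{sec:prim}

In this section, $X=(Y_{t_1},\dots,Y_{t_p})$ with $-T\le t_1<\dots<t_p\le0$.

\subsection{Negatively Correlated Growth}

Write $\Delta Y_t=Y_t-Y_{t-1}$, and consider two conditions on the comparison group.
\begin{enumerate}
\item[(N1)] The variables $Y_{-T},\Delta Y_{-T+1},\dots,\Delta Y_1$ have pairwise non-positive covariances.
\item[(N2)] Each of these variables has a non-negative covariance with $Y_1$.
\end{enumerate}
Neither condition requires stationarity. Both are preserved by adding independent processes. Both hold for a fixed effect, a random walk, white noise, and a stationary AR(1) process with non-negative root, and hence for any independent sum of these.

\begin{proposition}\label{prop:neg}
Let $(H,Y_1)$ be nondegenerate Gaussian under $P_0$. Then (N1) implies Assumption~\ref{a:main}~(iii), and (N1)--(N2) imply Assumption~\ref{a:main}~(iv).
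\end{proposition}

\begin{proof}
Let $Z=(Y_{t_1},\,Y_{t_2}-Y_{t_1},\,\dots,\,Y_{t_p}-Y_{t_{p-1}})$. The entries of $Z$ and the variable $D$ are sums over disjoint blocks of the list in (N1). Hence $\Cov_0(Z,D)\le0$, and $\Omega_k=\Var_0(Z^k)$ has non-positive off-diagonal entries.

Write $\Omega_k=\omega(I-A)$, with $\omega$ larger than every eigenvalue of $\Omega_k$. The matrix $A$ has non-negative entries and eigenvalues in $(0,1)$. So $\Omega_k^{-1}=\omega^{-1}\sum_{n\ge0}A^n$ has non-negative entries. Only the last entry of $Z^k$ involves $X_k$, and it does so with coefficient one. For any $R$ that is jointly Gaussian with $X$, it follows that
\begin{equation}\label{eq:key}
\Cov_0(Z^k,R)\ge0\quad\Longrightarrow\quad E_0[R\mid X^k]\text{ is increasing in }X_k .
\end{equation}
Apply this to $R=-D$ and, under (N2), to $R=Y_1$.
\end{proof}

\begin{remark}
Gaussianity is not needed for linear regression adjustments fitted on the comparison group. Let $L_0$ denote linear projection under $P_0$, with a nonsingular covariance matrix. Then $L_0[R\mid X^k]-L_0[R\mid X^{k-1}]$ equals the coefficient on $X_k$ times the residual $X_k-L_0[X_k\mid X^{k-1}]$. The proof above signs this coefficient. So, under (N1)--(N2), the regression versions obey \eqref{eq:chain} whenever these residuals and $Y_0-L_0[Y_0\mid X]$ have non-positive means among the treated.
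\end{remark}

\begin{remark}
Here is a non-Gaussian model that satisfies (iii) and (iv) exactly. Let $Y_t=\mu_t+\eta_t+\epsilon_t$ and $\eta_t=\rho\eta_{t-1}+\xi_t$ with $\rho\in[0,1]$, where $\eta_{-T}$ and all the shocks are independent with log-concave densities. Up to constants,
\[
m_k=\rho^{1-t_k}E_0[\eta_{t_k}\mid X^k],\qquad
\Phi_k=-(1-\rho)\rho^{-t_k}E_0[\eta_{t_k}\mid X^k]-1\{t_k=0\}\,E_0[\epsilon_0\mid X^k].
\]
Marginals of log-concave functions are log-concave \citep{prekopa}. Hence $\eta_{t_k}$ and $\epsilon_{t_k}$ are independent and log-concave given $X^{k-1}$. For two such variables, the conditional mean of each given their sum is increasing in the sum \citep{efron}. This gives (iii) and (iv).
\end{remark}

\subsection{Stationary Outcomes with a Fixed Effect}

Fix $T\ge1$ and a function $\gamma$ on $\{0,\dots,T+1\}$ whose Toeplitz matrix is positive definite. Let the comparison group be Gaussian with
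\begin{equation}\label{eq:cov}
\Cov_0(Y_s,Y_t)=v+\gamma(|t-s|),
\end{equation}
where $v\ge0$ is the variance of the fixed effect. Say that a selection condition \emph{guarantees the ordering} if $\thm(X)\le\thh(X)\le\thd$ for every $v\ge0$, every choice of lags $X$, and every treated group that satisfies the condition and Assumption~\ref{a:main}~(i).

\begin{theorem}\label{thm:tri}
\leavevmode
\begin{enumerate}[(a)]
\item Multivariate dominance guarantees the ordering if and only if $\gamma$ is decreasing and affine.
\item Sequential dominance guarantees it if and only if $\gamma$ is decreasing and convex.
\item A decreasing propensity score $P(W=1\mid X)$ guarantees it if and only if $\gamma$ is decreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:gap1}, only the second inequality is at issue. Let $d_j=\gamma(j)-\gamma(j+1)$, so that $\Cov_0(Y_{-j},D)=-d_j$ and $d_0>0$.

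\emph{Necessity.} We use treated groups that shift the mean of $X$ and keep the law of $Y_0$ given $X$, so that (i) holds. Take $X=Y_{-j}$ and lower its mean by one. All three selection conditions hold, and \eqref{eq:gap2} equals $d_j/(v+\gamma(0))$. Hence $d_j\ge0$ for $0\le j\le T$.

Next take $X=(Y_{-j},Y_{-j+1})$ with $1\le j\le T$. Appendix~\ref{app} gives, up to a constant,
\begin{equation}\label{eq:two}
\Phi(x)=-\frac{d_{j-1}+d_j}{2(2v+\gamma(0)+\gamma(1))}\,(x_1+x_2)-\frac{d_{j-1}-d_j}{2d_0}\,(x_2-x_1).
\end{equation}
Lowering the mean of $X_2$ alone respects both multivariate and sequential dominance. Letting $v\to\infty$ in \eqref{eq:gap2} then gives $d_{j-1}\ge d_j$, which is convexity. Lowering the mean of $X_1$ alone respects multivariate dominance and gives $d_{j-1}\le d_j$. So $\gamma$ is affine in case (a).

\emph{Sufficiency.} In case (a), $\Cov_0(X,D)=-d_0\one$. Also, $\Cov_0(Y_t,Y_{t_1}+Y_{t_p})$ takes the same value for all $t\in[t_1,t_p]$, namely $\frac12\Var_0(Y_{t_1}+Y_{t_p})>0$. Thus $\Phi$ is a negative multiple of $x_1+x_p$ plus a constant, and \eqref{eq:gap2} is non-negative.

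In case (b), $\Cov_0(Y_{-T},\Delta Y_t)=-d_{t+T-1}\le0$. For $s<t$, we have $\Cov_0(\Delta Y_s,\Delta Y_t)=d_{t-s}-d_{t-s-1}\le0$. So (N1) holds, and Proposition~\ref{prop:neg} and Theorem~\ref{thm:main} apply.

In case (c), the density ratio $r(X)$ between the two groups is proportional to the odds of treatment, so it is decreasing. Expression \eqref{eq:gap2} equals $\Cov_0(r(X),D)$. Given $D$, the vector $X$ is Gaussian with a fixed covariance and a mean that decreases in $D$. Hence $E_0[r(X)\mid D]$ increases in $D$, and the covariance is non-negative by Chebyshev's inequality.
\end{proof}

Part (a) shows that the failure in Section~\ref{sec:par} is typical, because an affine $\gamma$ means serially uncorrelated growth. Part (b) admits every mixture of stationary AR(1) components with non-negative roots. Part (c) suggests that a stronger notion of negative selection can do without pointwise mean reversion. We now prove this without Gaussianity.

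\section{Extension to General Cases}\label{sec:gen}

\subsection{Setup}

For $S\subset\{-T,\dots,0\}$, write $Y_S=(Y_t)_{t\in S}$. A random vector is \emph{affiliated} if it has a positive density $q$, with respect to a product measure, such that $q(z\vee z')\,q(z\wedge z')\ge q(z)\,q(z')$. We use two standard facts \citep{kr,mw}. Subvectors of an affiliated vector are affiliated. The conditional expectation of an increasing function of the vector, given any subvector, is increasing.

\begin{assumption}\label{a:gen}
The outcomes have finite variances under $P_0$, and there is an unobserved random vector $U$ with the following properties.
\begin{enumerate}[(i)]
\item The law of $(U,H,Y_1(0))$ under $P_1$ has a square-integrable, decreasing density $r(U,H)$ with respect to its law under $P_0$.
\item Under $P_0$, the vector $(U,H,Y_1)$ is affiliated.
\item Under $P_0$, $Y_t=\mu_t+f(U,\eta_{1t},\dots,\eta_{Jt})$ with constants $\mu_t$ and with $f$ increasing in the $\eta$'s. Given $U$, the $J$ components are independent real-valued Markov chains, $\eta_{j1}$ has the same law as $\eta_{j0}$, and $\eta_{j,t-1}$ is stochastically increasing in $\eta_{jt}$ for $t\le0$.
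\end{enumerate}
\end{assumption}

Part (i) lets the odds of treatment fall with the unobserved type and with every past outcome at once, in any functional form. Part (ii) is positive dependence. Part (iii) is a stationarity condition; it does not restrict the slope of any growth regression.

\subsection{Examples}

Take \eqref{eq:ar} with $\rho\in[0,1)$, and let $U$ have \emph{any} distribution with finite variance. Part (iii) is clear. The precision matrix of $e$ has non-positive off-diagonal entries and non-negative row sums. The joint density of $U$ and the outcomes, relative to the law of $U$ times Lebesgue measure, therefore satisfies (ii). One may also add independent and identically distributed measurement errors with a positive log-concave density. This multiplies the density by factors that satisfy the affiliation inequality, and the latent outcomes can then be integrated out.

The condition of \citet{ps24} can fail here even with one lag. Let $U=\pm u$ with equal probabilities, let $\mu_t=0$, and take $X=Y_{-s}$. Then
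\[
\Phi(x)=-\rho^s(1-\rho)\{x-u\tanh(ux)\},
\]
which is strictly increasing near zero when $u>1$ and $\rho>0$.

\subsection{The General Bracketing Result}

\begin{lemma}\label{lem:rearr}
Under Assumption~\ref{a:gen}~(iii), $\Cov_0(g(U,H),D)\ge0$ for every square-integrable $g$ that is decreasing in $H$.
\end{lemma}

\begin{proof}
By truncation we may take $g$ bounded. Condition on $U$, suppress it, and write $\eta_t=(\eta_{1t},\dots,\eta_{Jt})$. A reversed Markov chain is Markov. Each chain can therefore be generated backward from $\eta_{j0}$ by conditional quantile functions and independent uniform variables, and every step is increasing in the later state. Hence $G(\eta_0)=E_0[g\mid\eta_0]$ is decreasing. By the Markov property, it also equals $E_0[g\mid\eta_0,\eta_1]$.

Let $\eta^{(j)}$ take its first $j$ coordinates from $\eta_1$ and the rest from $\eta_0$. Each $\eta^{(j)}$ has the law of $\eta_0$, and
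\[
E_0\big[g\,\{f(\eta_1)-f(\eta_0)\}\big]=\sum_{j=1}^JE_0\big[G(\eta_0)\{f(\eta^{(j)})-f(\eta^{(j-1)})\}\big].
\]
In the $j$th term, condition on all the other chains. The term becomes
\[
E[\alpha(\eta_{j0})\beta(\eta_{j1})]-E[\alpha(\eta_{j0})\beta(\eta_{j0})],
\]
with $\alpha$ decreasing and $\beta$ increasing. By the Hardy--Littlewood rearrangement inequality, the oppositely ordered coupling minimizes the expected product among all couplings with given marginals. Since $\eta_{j1}$ and $\eta_{j0}$ have the same law, the term is non-negative.

Thus $E_0[gD\mid U]\ge(\mu_1-\mu_0)E_0[g\mid U]$. Also $E_0[D\mid U]=\mu_1-\mu_0$. Taking expectations completes the proof.
\end{proof}

\begin{theorem}\label{thm:stat}
Under Assumption~\ref{a:gen}, for all $S\subset S'\subset\{-T,\dots,0\}$,
\[
\thm(Y_S)\le\thm(Y_{S'})\le\thh(Y_{S'})\le\thd
\qquad\text{and}\qquad
\thm(Y_{S'})\le\att\le\thd .
\]
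\end{theorem}

\begin{proof}
For a subvector $V$ of $(U,H)$, let $r_V=E_0[r\mid V]$. It is decreasing by affiliation. Let $V'$ add one coordinate to $V$, and let $R$ be $Y_0$ or $Y_1$. Then
\[
E_1\big[E_0[R\mid V']-E_0[R\mid V]\big]
=E_0\big[\Cov_0\big(r_{V'},\,E_0[R\mid V']\ \big|\ V\big)\big]\le0
\]
by Chebyshev's inequality in the added coordinate. So $E_1[E_0[R\mid V]]$ falls as coordinates are added to $V$.

With $R=Y_1$, this gives $\thm(Y_S)\le\thm(Y_{S'})$. Continuing up to $V=(U,H)$, where the quantity equals $E_0[rY_1]=E_1Y_1(0)$, gives $\thm(Y_{S'})\le\att$. With $R=Y_0$, adding $Y_0$ itself shows that \eqref{eq:gap1} is non-negative. Finally,
\[
\thd-\thh(Y_{S'})=\Cov_0(r_{Y_{S'}},D),\qquad \thd-\att=\Cov_0(r,D),
\]
and both are non-negative by Lemma~\ref{lem:rearr}.
\end{proof}

The theorem assumes none of unconfoundedness given the lags, parallel trends, or conditional parallel trends. Both ends of the bracket are attained: $\att=\thm(H)$ if $r$ is free of $U$, and $\att=\thd$ if $r$ is free of $H$. When $\mu_t$ is constant, Assumption~\ref{a:gen} survives any strictly increasing transformation of the outcome that keeps variances finite. The ordering then holds in levels and in logarithms alike.

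\subsection{Restrictions on the Population}

Our conditions on dynamics, like those of \citet{ps24}, concern the comparison group. This is natural when that group is a general survey sample. Moving the conditions to the whole population destroys the comparison of the hybrid with DID.

\begin{proposition}\label{prop:pop}
\leavevmode
\begin{enumerate}[(a)]
\item Let the untreated outcomes of the whole population follow \eqref{eq:ar}, with any $v\ge0$ and $\rho\in[0,1)$. Let $X=Y_{-s}$ with $s\ge1$, and let $W=1\{X\le0,\ Y_0\le K\}$. Then $\thh(X)-\thd\to+\infty$ as $K\to\infty$.
\item Suppose that the population law of $(U,H,Y_1(0))$ has finite outcome variances and satisfies Assumption~\ref{a:gen}~(ii)--(iii). Suppose also that $P(W=1\mid U,H,Y_1(0))=\pi(U,H)\in(0,1)$ is decreasing. Then $\thm(Y_S)\le\thh(Y_S)$ and $\thm(Y_S)\le\att\le\thd$ for every $S$.
\end{enumerate}
\end{proposition}

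\begin{proof}
(a) Write $E[Y_1(0)-Y_0\mid X,Y_0]=c_0+c_1X-\kappa Y_0$. The covariances of $Y_1(0)-Y_0$ with $X$ and with $Y_0-X$ are $-\rho^s(1-\rho)\le0$ and $-(1-\rho^s)(1-\rho)<0$. As in Proposition~\ref{prop:neg}, the inverse covariance matrix of $(X,Y_0-X)$ has non-negative entries, and its diagonal is positive. Hence $\kappa>0$.

Comparison units with $X\le0$ have $Y_0>K$, so $\Phi(x)\le c_0+c_1x-\kappa K$ for $x\le0$. By \eqref{eq:gap2},
\[
\thd-\thh(X)\le c_0+c_1E_1X-E_0D-\kappa K .
\]
The means $E_1X$ and $E_0D$ have finite limits by dominated convergence, so the right side tends to $-\infty$.

(b) For $R=Y_0$ or $R=Y_1(0)$,
\[
E_1[R\mid Y_S]-E_0[R\mid Y_S]=\Cov(\pi,R\mid Y_S)/\Var(W\mid Y_S).
\]
Reveal the remaining coordinates of $(U,H)$ one at a time. The covariance becomes a sum of terms that are non-positive by affiliation and Chebyshev's inequality. This gives the two inequalities for $\thm(Y_S)$. Lastly, $\thd-\att=\Cov(\pi,Y_1(0)-Y_0)/\Var(W)\ge0$ by Lemma~\ref{lem:rearr}.
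\end{proof}

\section{The Position of the True Effect}\label{sec:sharp}

In the Gaussian case, monotone selection yields the whole chain, and the lags give a better upper bound than DID.

\begin{assumption}\label{a:gauss}
Under $P_0$, $Y_t=\mu_t+U+e_t$, where $U\sim N(0,v)$ with $v>0$, and $e$ is an independent nondegenerate Gaussian vector. The outcomes satisfy (N1)--(N2), and selection satisfies Assumption~\ref{a:gen}~(i).
\end{assumption}

Neither $v$ nor $r$ is known. Define the observable quantities
\[
\Gamma=\Var_0(H),\qquad \delta=E_0H-E_1H,\qquad d=-\Cov_0(H,D),\qquad \lambda=d'\Gamma^{-1}\one ,
\]
and the sets
\[
\mathcal A=\{a\ge0:\ \Gamma^{-1}(\delta-a\one)\ge0\},\qquad
\Theta=\{\thm(H)+\lambda a:\ a\in\mathcal A\}.
\]

\begin{theorem}\label{thm:sharp}
Let Assumption~\ref{a:gauss} hold.
\begin{enumerate}[(a)]
\item The chain \eqref{eq:chain} holds for $X=H$.
\item $\att\in\Theta\subset[\thm(H),\thd]$.
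\item If $H$ is Gaussian with covariance $\Gamma$ among the treated, then $\Theta$ is the identified set for $\att$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We verify Assumption~\ref{a:main}. Part (i) is trivial because $X$ contains $Y_0$. Parts (iii) and (iv) follow from Proposition~\ref{prop:neg}.

For (ii), take $Z$ as in that proposition. We have $\Cov_0(Z^k,U)=(v,0,\dots,0)'$. For a date $t$ later than those in $X^k$, conditions (N1)--(N2) give
\[
\Cov_0(Z^k,Y_t)=\Cov_0(Z^k,Y_1)-\sum_{u>t}\Cov_0(Z^k,\Delta Y_u)\ge0 .
\]
By \eqref{eq:key}, the conditional mean of $(U,H)$ given $X^k$ increases in $X_k$. The conditional covariance is fixed, so $E_0[r\mid X^k]$ decreases in $X_k$. Given $X^{k-1}$, this function is proportional to $dF_{k,1}/dF_{k,0}$. A decreasing likelihood ratio implies (ii).

(b) Project $r$ linearly on $(U,H)$ under $P_0$, and call the coefficients $-a/v$ and $-b$. Each coefficient has the sign of the covariance between $r$ and the residual of that coordinate on the others. This residual is independent of the other coordinates, so Chebyshev's inequality gives $a\ge0$ and $b\ge0$.

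Each $Y_t$, including $Y_1$, is an affine function of $(U,H)$ plus a term independent of $(U,H)$. Therefore
\[
E_0Y_t-E_1Y_t(0)=-\Cov_0(r,Y_t)=a+b'\Cov_0(H,Y_t),\qquad -T\le t\le1 .
\]
It follows that $\delta=a\one+\Gamma b$, so $a\in\mathcal A$. It also follows that $\thd-\att=d'b$. By \eqref{eq:gap2},
\[
\thd-\thm(H)=d'\Gamma^{-1}\delta=\lambda a+d'b .
\]
Hence $\att=\thm(H)+\lambda a\in\Theta$.

Condition (N1) gives $d\ge0$. So, for every $a\in\mathcal A$,
\[
\thd-\thm(H)-\lambda a=d'\Gamma^{-1}(\delta-a\one)\ge0 .
\]
Finally, $-\lambda$ is the sum of the coefficients in the regression of $D$ on $H$. This sum is the first coefficient in the regression of $D$ on $Z$, which is non-positive by the proof of Proposition~\ref{prop:neg}. Thus $\lambda\ge0$, and $\Theta\subset[\thm(H),\thd]$.

(c) Fix $a\in\mathcal A$ and put $b=\Gamma^{-1}(\delta-a\one)$. Choose $v>0$ so small that $\Var_0(H,Y_1)-v\one\one'$ is positive definite, and use this matrix as the covariance of $e$. This reproduces the comparison group.

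Let $r\propto\exp(-aU/v-b'H)$, which is decreasing and square-integrable. Under the tilted law, $H$ is Gaussian with covariance $\Gamma$ and mean $E_0H-a\one-\Gamma b=E_1H$. Draw $Y_1(1)$ from the observed conditional law of $Y_1$ given $H$ among the treated. The resulting model satisfies Assumption~\ref{a:gauss} and generates the observed distribution. By the computation in (b), its effect is $\thm(H)+\lambda a$.
\end{proof}

If every entry of $d$ is positive, then $\thd\in\Theta$ only when $\delta$ is a multiple of $\one$. In other words, DID is the sharp upper bound only when the pre-treatment trends are exactly parallel. The gain can be large. In \eqref{eq:ar} with $T=1$, $v=1$, $\rho=1/2$, and $\delta=(1,5/4)'$, we have $\lambda=3/14$ and $\mathcal A=[0,1/4]$. The set $\Theta$ has length $3/56$, whereas $\thd-\thm(H)=17/56$.

\section{Summary and Discussions}

With many lags, the ordering of matching, the hybrid, and DID is governed by two conditions. The treated must do worse at each date given their earlier record, and expected growth must fall with the latest matched outcome. Each condition is necessary given the other. If the expected level also rises with the latest matched outcome, all the estimands line up as in \eqref{eq:chain}. A researcher can check these conditions from the data and read off the direction in which each added lag moves each estimand.

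The remaining results have a narrower scope. The assumptions of Theorem~\ref{thm:stat} are sufficient, and we do not claim that they are necessary. That theorem ranks the hybrids neither among themselves nor against the true effect. We have proved sharpness of $\Theta$ only for Gaussian groups with a common pre-treatment covariance, and we have not determined the identified set under Assumption~\ref{a:gen}.

\appendix
\section{Detailed Calculations for Sections \ref{sec:par} and \ref{sec:prim}}\label{app}

Under \eqref{eq:cov}, let $X=(Y_{-j},Y_{-j+1})$. Its two entries have equal variances, so $X_1+X_2$ and $X_2-X_1$ are uncorrelated. Moreover,
\begin{align*}
\Var_0(X_1+X_2)&=2(2v+\gamma(0)+\gamma(1)), & \Cov_0(X_1+X_2,D)&=-(d_{j-1}+d_j),\\
\Var_0(X_2-X_1)&=2d_0, & \Cov_0(X_2-X_1,D)&=-(d_{j-1}-d_j).
\end{align*}
Adding the two simple regressions gives \eqref{eq:two}.

In model \eqref{eq:ar}, $\gamma(j)=\rho^j$ and $d_j=\rho^j(1-\rho)$. With $j=2$, expression \eqref{eq:two} becomes
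\[
-\rho(1-\rho)\Big[\frac{1+\rho}{2(1+\rho+2v)}(x_1+x_2)+\frac12(x_2-x_1)\Big],
\]
which is $\Phi_2$ in \eqref{eq:arphi}. The slope of $\Phi_1$ is $\Cov_0(Y_{-2},D)/\Var_0(Y_{-2})=-d_2/(1+v)$.

\end{document}
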